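\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\jx}{\langle x\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\numberwithin{equation}{section}

\begin{document}
\title[Sharp growth conditions for time analyticity]{Sharp growth conditions for the time analyticity of parabolic systems, and boundary analyticity for the Navier--Stokes equations in the half space}
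\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35K10, 35K40, 35A20, 35Q30}
\keywords{Time analyticity, parabolic systems, Navier--Stokes equations}

\begin{abstract}
We consider divergence form parabolic systems on an arbitrary open set, with Dirichlet, conormal, or mixed boundary conditions. The coefficients and the source are measurable in space and analytic in time. We show that a weak solution bounded by $\exp(\gamma(t)(1+|x|^2))$ is analytic in time whenever $\sqrt\gamma$ lies in the Lorentz space $L^{2,1}$. Both factors in the exponent are optimal. The conclusion fails for the heat equation for a rearrangement of any other $\gamma$, and also when $|x|^2$ is replaced by any nondecreasing function of $|x|$ that is not $O(|x|^2)$. For bounded mild solutions of the unforced Navier--Stokes equations in the half space, we prove joint analyticity in space and time up to the boundary, with spatial radius at least $c\sqrt{t\log(1/t)}$ for small $t$. These results strengthen theorems of Dong and Pan.
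\end{abstract}
\maketitle

\section{Introduction}

A solution of the heat equation is always analytic in space, but its analyticity in time depends on how it behaves at spatial infinity. Tychonoff's solution, which vanishes up to some moment and is nonzero afterwards, shows that a growth restriction is needed. One would like to know exactly which restrictions suffice.

Zhang \cite{Z} proved time analyticity for ancient solutions of exponential growth. Dong and Zhang \cite{DZ} obtained it on a finite time interval under the Gaussian bound
\begin{equation}\label{gauss}
|u(t,x)|\le A_1e^{A_2|x|^2}.
\end{equation}
Under the same bound, Dong and Pan \cite{DP} treated inhomogeneous scalar equations in the half space whose coefficients are real, measurable, and independent of time. Later papers deal with potentials and the biharmonic heat equation \cite{Ze}, with other curvature conditions on manifolds \cite{WuJ,WuL}, and with nonlocal equations \cite{DZZ}. For time-dependent coefficients which are regular in space, in bounded domains, see \cite{EMZ}. The exponent $2$ in \eqref{gauss} cannot be raised to $2+\ve$; see \cite{DZ} and \cite{YZZ}.

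Bounds which degenerate in time have been studied for the neighboring question of uniqueness. Chung \cite{Ch} proved uniqueness for the Cauchy problem for the heat equation when $|u|\le C\exp((a/t)^\alpha+a|x|^2)$ with $\alpha<1$, and Ferretti \cite{Fe} considered variable coefficients. In the other direction, Chung and Kim \cite{CK} found a nonzero solution with zero data and $|u|\le Ce^{\ve/t}$.

Our first aim is to find the exact condition for time analyticity among bounds of the form $\exp(\gamma(t)\omega(|x|))$. The answer, given by Theorems \ref{th1} and \ref{th2}, is
\[
\omega(r)=O(r^2)\qquad\text{and}\qquad \int_0^1\sqrt{\gamma^*(t)/t}\,dt<\infty,
\]
where $\gamma^*$ is the nonincreasing rearrangement of $\gamma$. Thus $A_2$ in \eqref{gauss} may be a function of time which is unbounded on every interval. We prove sufficiency for complex systems on arbitrary open sets, with coefficients that depend on time and with unbounded lower order terms. Theorem 2.1 of \cite{DP} is a special case. The same criterion closes the gap between \cite{Ch} and \cite{CK}.

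The proof has two parts. We first show that the degenerate bound improves itself to a Gaussian one. This is a parabolic counterpart of Levinson's $\log\log$ theorem. Our iteration is modeled on Domar's argument \cite{Do} (see also \cite{LP}), with an energy estimate using Davies' weights \cite{Da} in place of the mean value inequality. A Dini condition of the same form occurs in the work of Shishkov and V\'eron \cite{SV} on equations with absorption. In the second part we do not differentiate the equation, as is done in \cite{DZ,DP}. We approximate $u$ by solutions of finite energy, which are holomorphic in time by the parameter trick of Masuda and Angenent \cite{Ma,An}, and pass to the limit with the two-constants theorem.

For the Navier--Stokes equations in bounded domains, analyticity up to the boundary goes back to Komatsu \cite{Ko}. In the half space it was proved by Camliyurt, Kukavica, and Vicol \cite{CKV} for data in $H^1_0\cap H^4$ satisfying compatibility conditions. In the whole space, joint analyticity of mild solutions is studied in \cite{DZ,WGX}, and a spatial radius of order $\sqrt{t\log(1/t)}$ was found for subcritical Sobolev data in \cite{HS,CGZ}. For solutions in the half space that are merely bounded, Dong and Pan \cite{DP} proved analyticity in time.

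Our second aim is to show that these solutions are jointly analytic in all variables up to the boundary, with the radius $c\sqrt{t\log(1/t)}$ in the normal as well as the tangential directions (Theorem \ref{thns}). We allow an analytic force. For a force that is only bounded in $x$, which \cite{DP} permits, spatial analyticity is false in general and we claim nothing new. We complexify time and the tangential variables in the integral equation. We then write the vorticity equation as a Cauchy--Kovalevskaya system in the normal variable. An auxiliary variable makes this system uniform on the long spatial scale.

Section 2 treats parabolic systems and Section 3 the Navier--Stokes equations. Repeated indices are summed, and $C$ denotes constants that may vary. We write $x=(x',x_n)$, $\jx=(1+|x|^2)^{1/2}$, $B_r=\{|x|<r\}$, $Q_r=(-r^2,0]\times B_r$, and $D(t,r)=\{z\in\bC:|z-t|<r\}$.

\section{Inhomogeneous parabolic systems in general domains}

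Let $\Omega\subset\bR^n$ be open. Put $\Omega_r=\Omega\cap B_r$ and $\|\cdot\|_r=\|\cdot\|_{L^2(\Omega_r)}$. We study
\begin{equation}\label{eq}
\p_tu-\p_i(a_{ij}\p_ju+\tilde b_iu)+b_i\p_iu+cu=f_0+\p_if_i\quad\text{in }(-2,0]\times\Omega,
\end{equation}
where $u$ takes values in $\bC^m$ and the coefficients are complex $m\times m$ matrices. The coefficients and $f=(f_0,\dots,f_n)$ are measurable in $x$ and smooth in $t$. We assume that, for some $0<\la\le1\le\La$ and all $k\ge0$,
\begin{gather}
\re\,(a_{ij}\xi_j\cdot\bar\xi_i)\ge\la|\xi|^2\quad\text{for }\xi\in(\bC^m)^n,\label{ell}\\
|\p_t^ka|+\jx^{-1}\big(|\p_t^kb|+|\p_t^k\tilde b|\big)+\jx^{-2}|\p_t^kc|\le\La^{k+1}k!,\label{coef}\\
|\p_t^kf|\le A_1\La^kk!\,e^{A_2|x|^2}.\label{src}
\end{gather}

The boundary condition is specified by a closed subspace $V$ with $H^1_0(\Omega;\bC^m)\subset V\subset H^1(\Omega;\bC^m)$. We require that $\phi V\subset V$ for every cutoff $\phi$, meaning a real, compactly supported Lipschitz function on $\bR^n$. The choices $V=H^1_0$ and $V=H^1$ give the Dirichlet and conormal conditions, and intermediate choices give mixed conditions. Set
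\begin{align*}
\langle\cA(t)u,v\rangle&=\int_\Omega(a_{ij}\p_ju+\tilde b_iu)\cdot\p_i\bar v+(b_i\p_iu+cu)\cdot\bar v,\\
\langle\cF(t),v\rangle&=\int_\Omega f_0\cdot\bar v-f_i\cdot\p_i\bar v.
\end{align*}
We call $u$ a weak solution if $\phi u\in L^2(J;V)$ for all cutoffs $\phi$ and compact intervals $J\subset(-2,0]$, and
\[
\frac d{dt}\int_\Omega u\cdot\bar v+\langle\cA(t)u,v\rangle=\langle\cF(t),v\rangle
\]
in distributions for all $v\in V$ of bounded support. Then $\phi u\in H^1(J;V')$, where $V'$ is the antidual, and hence $\phi u\in C(J;L^2)$.

For a measurable function $\gamma:(-2,0]\to[0,\infty)$, let $\mu(\sigma)=|\{\gamma>\sigma\}|$. Our condition on $\gamma$ is
\begin{equation}\label{dini}
\int_0^\infty\sqrt{\mu(\sigma)/\sigma}\,d\sigma=\int_0^2\sqrt{\gamma^*(t)/t}\,dt<\infty,
\end{equation}
that is, $\sqrt\gamma\in L^{2,1}$. The two integrals are equal by Fubini's theorem.

\begin{theorem}\label{th1}
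Assume \eqref{ell}--\eqref{dini}. Let $u$ be a weak solution of \eqref{eq} with
\begin{equation}\label{growth}
|u(t,x)|\le A_1e^{\gamma(t)\jx^2}\quad\text{a.e. in }(-2,0]\times\Omega.
\end{equation}
There are $\delta,A_3>0$, depending only on $n,m,\la,\La,A_2$, and the function $\mu$, such that the following hold for all $t_0\in[-1,0]$ and $k\ge0$.

(i) For each $R\ge1$, the map $t\mapsto u(t)\in L^2(\Omega_R)$ extends holomorphically to $D(t_0,\delta)$, and
\[
\|\p_t^ku(t_0)\|_R\le A_1A_3^{k+1}k!\,e^{A_3R^2}.
\]

(ii) Suppose that $m=1$ and the $a_{ij}$ are real, and let $d(x)=\min\{1,\operatorname{dist}(x,\p\Omega)\}$. Then $u(\cdot,x)$ extends holomorphically to $D(t_0,\delta)$ for each $x\in\Omega$, and
\begin{equation}\label{ptw}
|\p_t^ku(t_0,x)|\le A_1A_3^{k+1}k!\,d(x)^{-n/2}e^{A_3|x|^2}.
\end{equation}

(iii) Suppose in (ii) that $\Omega=\bR^n_+$, with the Dirichlet or conormal condition. Then (ii) holds on $\overline{\bR^n_+}$ with $1$ in place of $d(x)$. If $u$ also satisfies \eqref{gauss}, then for any $\ve>0$ the last factor in \eqref{ptw} can be replaced by $e^{(A_2+\ve)|x|^2}$, with $\delta$ and $A_3$ depending also on $\ve$.
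\end{theorem}

Neither factor in the exponent of \eqref{growth} can be enlarged.

\begin{theorem}\label{th2}
In each of the following statements, $w$ is a smooth solution of $\p_tw=\p_x^2w$, and it can be chosen odd in $x$ or even in $x$.

(i) Let $\gamma_0:(0,2]\to[0,\infty)$ be nonincreasing with $\int_0^2\sqrt{\gamma_0(t)/t}\,dt=\infty$. There is $w$ on $(-\infty,2)\times\bR$ which vanishes for $t\le0$ and satisfies
\[
0<\sup_{x\in\bR}|w(t,x)|\le e^{\gamma_0(t)}\quad\text{for }0<t<2.
\]

(ii) Let $\omega:[0,\infty)\to[0,\infty)$ be nondecreasing with $\limsup_{r\to\infty}\omega(r)/r^2=\infty$. There is a complex-valued $w$ on $(1,4)\times\bR$ with $|w|\le e^{\omega(|x|)}$ such that $t\mapsto w(t)\in L^2(0,1)$ is nowhere analytic.
\end{theorem}

\begin{remark}
After a shift in time, $w(t,x_n)$ solves the Dirichlet or the Neumann problem in $(-2,0]\times\bR^n_+$. Let $\gamma\ge1$, and let $\omega\ge1$ be nondecreasing. By the two theorems, the bound $|u|\le A_1e^{\tilde\gamma(t)\omega(|x|)}$ implies time analyticity for every rearrangement $\tilde\gamma$ of $\gamma$ if and only if \eqref{dini} holds and $\omega(r)=O(r^2)$.

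Every $\gamma\in L^p$ with $p>1$ satisfies \eqref{dini}. For $t_*\in(-1,0)$, the function $\gamma(t)=|t-t_*|^{-1}\log^{-\beta}(4/|t-t_*|)$ satisfies it exactly when $\beta>2$, so $\gamma\in L^1$ is not enough. Theorem 2.1 of \cite{DP} is part (iii) of Theorem \ref{th1} with $\gamma\equiv A_2$, $\ve=A_2$, $a=a(x)$, and $b,\tilde b,c,f_0$ equal to zero.
\end{remark}

By linearity we take $A_1=1$ in the proofs.

\subsection{Reduction to Gaussian growth}

This subsection uses \eqref{coef} and \eqref{src} only for $k=0$. We begin with a local energy estimate.

\begin{lemma}\label{lloc}
There is $N_0=N_0(n,m,\la,\La)\ge1$ with the following property. Let $-2<s<t\le0$, $0<r<r'$, $P\ge\max\{1,r'^2\}$, and $\Theta\ge1$ satisfy
\[
r'-r\ge2\Theta\sqrt{P(t-s)}.
\]
If $u$ is a weak solution on $[s,t]$, at least for test functions vanishing outside $B_{r'}$, then
\[
\|u(t)\|_r\le e^{N_0P}\Big(\|u(s)\|_{r'}+\sup_{[s,t]}\|f\|_{r'}+e^{-\Theta P}\sup_{[s,t]}\|u\|_{r'}\Big).
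\]
\end{lemma}

\begin{proof}
Put $h=t-s$, $\rho=(r'-r)/2$, and $\beta=\sqrt{P/h}$. Then $\beta\rho\ge\Theta P$ and $h\le\rho^2$. Take a cutoff $0\le\chi\le1$ which equals $1$ on $B_{r+\rho}$, vanishes outside $B_{r'}$, and has $|\na\chi|\le1/\rho$. The function $\phi=\chi e^{-\beta(|x|-r)_+}$ equals $1$ on $B_r$, and
\[
|\na\phi|\le\beta\phi+\rho^{-1}e^{-\Theta P}1_{B_{r'}}.
\]
On $\Omega_{r'}$ we have $|b|^2+|\tilde b|^2+|c|\le CP$. We test the equation with $\phi^2u$ and absorb the terms containing $\phi\na u$ by \eqref{ell} and Young's inequality. Since $h<2$, this gives
\begin{align*}
\frac d{dt}\int_\Omega\phi^2|u|^2&\le C\int_\Omega(|\na\phi|^2+P\phi^2)|u|^2+C\|f\|_{r'}^2\\
&\le\frac{CP}h\int_\Omega\phi^2|u|^2+\frac Che^{-2\Theta P}\|u\|_{r'}^2+C\|f\|_{r'}^2.
\end{align*}
Gronwall's inequality on $[s,t]$ yields the assertion.
\end{proof}

\begin{proposition}\label{plev}
Under the assumptions of Theorem \ref{th1}, there is $A$, depending only on $n,m,\la,\La,A_2,\mu$, such that
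\[
\|u(t)\|_R\le e^{AR^2}\quad\text{for all }R\ge1,\ t\in[-3/2,0].
\]
\end{proposition}

\begin{proof}
Set
\[
L=N_0+2,\qquad\Theta=2L,\qquad P_k=2^kR^2,\qquad h_k=\mu(2^{k-3})+4^{-k}.
\]
Since $\mu$ is nonincreasing, \eqref{dini} implies $\sum_k\sqrt{2^kh_k}<\infty$. Hence we can fix $k_0\ge2$, independent of $R$, such that
\[
2\Theta\sum_{k\ge k_0}\sqrt{2^kh_k}\le1,\qquad\sum_{k\ge k_0}h_k\le\frac14,
\]
and such that $|B_{2R}|^{1/2}e^{4A_2R^2}\le e^{3P_{k_0}/8}$ for all $R\ge1$. Note that $\jx^2\le5R^2$ on $B_{2R}$. For $k\ge k_0$ we therefore have $\|f\|_{2R}\le e^{P_k}$ at all times, and
\begin{equation}\label{good}
\|u(s)\|_{2R}\le e^{P_k}
\end{equation}
for almost every $s$ with $\gamma(s)\le2^{k-3}$.

Starting from $r_{k_0}=R$ and $T_{k_0}=-3/2$, define
\[
r_{k+1}=r_k+2\Theta\sqrt{P_kh_k},\qquad T_{k+1}=T_k-h_k,\qquad X_k=\max_{[T_k,0]}\|u\|_{r_k}.
\]
Then $r_k\le2R$ and $T_k\ge-7/4$. Let $t\in[T_k,0]$. Because $h_k>\mu(2^{k-3})$, some $s\in(t-h_k,t)$ satisfies \eqref{good}. Lemma \ref{lloc} on $[s,t]$, with the radii $r_k,r_{k+1}$ and $P=P_k$, gives
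\[
X_k\le e^{N_0P_k}\big(2e^{P_k}+e^{-LP_{k+1}}X_{k+1}\big).
\]
So $X_{k+1}\le e^{LP_{k+1}}$ implies $X_k\le3e^{(N_0+1)P_k}\le e^{LP_k}$. The inequality $X_k\le e^{LP_k}$ holds for all large $k$, since $X_k\le\max_{[-7/4,0]}\|u\|_{2R}<\infty$. By downward induction it holds for $k=k_0$. We take $A=2^{k_0}L$.
\end{proof}

\begin{remark}
Suppose that $f=0$ and $u(s)=0$ for some $s\in[-3/2,0)$. Apply Lemma \ref{lloc} with $r=R$, $r'=2R$, $P=4R^2$, and $\Theta=N_0+A+1$. We get $\|u(t)\|_R\le e^{-4R^2}$ for $0<t-s\le(4\Theta)^{-2}$. Letting $R\to\infty$ and repeating, we find $u=0$ on $[s,0]$. Thus \eqref{dini} and \eqref{growth} define a uniqueness class, even for coefficients that are only measurable in $t$. By Theorem \ref{th2}(i), condition \eqref{dini} is sharp for uniqueness too.
\end{remark}

\subsection{Proof of Theorem \ref{th1}}

We need three lemmas. The first two are classical.

\begin{lemma}[Lions; see Chapter 3 of \cite{LM}]\label{llions}
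Let $\mathcal B(\tau):V\to V'$, $0<\tau<1$, be weakly measurable and uniformly bounded, with $\re\langle\mathcal B(\tau)v,v\rangle\ge\alpha\|v\|_V^2-C\|v\|_{L^2}^2$ for some $\alpha>0$. The space $\mathcal W=L^2(0,1;V)\cap H^1(0,1;V')$ embeds in $C([0,1];L^2)$, and $y\mapsto(y'+\mathcal By,y(0))$ is an isomorphism of $\mathcal W$ onto $L^2(0,1;V')\times L^2$.
\end{lemma}

\begin{lemma}[Two-constants theorem]\label{ltwo}
For $\ve\in(0,1)$ there is $\kappa(\ve)\in(0,1)$ with the following property. Let $g$ be holomorphic in $D(t_0,\rho)$ with values in a Banach space. If $\|g\|\le M$ in this disc and $\|g\|\le M_0\le M$ on $(t_0-\rho,t_0]$, then $\|g\|\le M_0^{1-\ve}M^\ve$ in $D(t_0,\kappa(\ve)\rho)$.
\end{lemma}

Indeed, $\log\|g\|$ is subharmonic, and the harmonic measure of the slit in the slit disc tends to $1$ at $t_0$.

The third lemma says that local boundedness survives small complex perturbations of the coefficients. Results of this kind are due to Auscher \cite{Au} and to Hofmann and Kim \cite{HK}. We give the argument in the form we need.

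\begin{lemma}\label{lbdd}
There is $\ve_0=\ve_0(n,\la,\La)>0$ such that the following holds. Let $m=1$, and let $u$ be a local weak solution of \eqref{eq} in $Q_1$ with measurable coefficients. Suppose that
\[
|a-a^0|+|b|+|\tilde b|+|c|\le\ve_0,
\]
where $a^0$ is real, satisfies \eqref{ell}, and has $|a^0|\le\La$. If $f$ is bounded, then $u$ is continuous in $Q_{1/2}$ and
\[
\sup_{Q_{1/2}}|u|\le C(n,\la,\La)M,\qquad M:=\|u\|_{L^2(Q_1)}+\|f\|_{L^\infty(Q_1)}.
\]
\end{lemma}

\begin{proof}
Fix $Z\in Q_{1/2}$, and for $r\le1/4$ put $\Phi_u(r)=\int_{Z+Q_r}(|u|^2+|\na u|^2)$. Let $w$ vanish on the parabolic boundary of $Z+Q_r$ and solve
\[
\p_tw-\p_i(a^0_{ij}\p_jw)=\p_i\big((a_{ij}-a^0_{ij})\p_ju+\tilde b_iu+f_i\big)-b_i\p_iu-cu+f_0.
\]
The energy estimate gives $\Phi_w(r)\le C\ve_0^2\Phi_u(r)+CM^2r^{n+2}$. The real and imaginary parts of $u-w$ solve a real homogeneous equation. The De Giorgi--Nash--Moser estimate, with the Caccioppoli and parabolic Poincar\'e inequalities, gives $\Phi_{u-w}(\rho)\le C(\rho/r)^{n+2\alpha}\Phi_{u-w}(r)$ for $\rho\le r$, where $\alpha=\alpha(n,\la,\La)\in(0,1)$. Hence
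\[
\Phi_u(\rho)\le C\big((\rho/r)^{n+2\alpha}+\ve_0^2\big)\Phi_u(r)+CM^2r^{n+\alpha}.
\]
Also $\Phi_u(1/4)\le CM^2$ by the Caccioppoli inequality. For small $\ve_0$, the iteration lemma \cite[Chapter III, Lemma 2.1]{Gi} yields $\Phi_u(\rho)\le CM^2\rho^{n+\alpha}$. By the parabolic Poincar\'e inequality for \eqref{eq},
\[
\inf_{\zeta\in\bC}\int_{Z+Q_\rho}|u-\zeta|^2\le C\rho^2\big(\Phi_u(\rho)+M^2\rho^{n+2}\big)\le CM^2\rho^{n+2+\alpha}.
\]
The lemma follows from Campanato's characterization of H\"older continuity.
\end{proof}

We now prove the theorem. Fix $t_0\in[-1,0]$. The Taylor series at $t_0$ extend the coefficients and $f$ holomorphically in time to $D(t_0,1/\La)$. For $|z-t_0|\le1/(2\La)$, the extensions satisfy the bounds \eqref{coef} and \eqref{src} for $k=0$ with an extra factor $2$, and
\begin{equation}\label{near}
|a(z,x)-a(t_0,x)|\le2\La^2|z-t_0|.
\end{equation}
Let $\theta=\la/(8\La)$, and let $0<h\le\la/(8\La^2)$ be a number to be fixed in Step 2. Put
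\[
s=t_0-h,\qquad J=[s,t_0+\theta h)\cap(-2,0].
\]

\medskip\noindent{\bf Step 1:} Holomorphic approximations.

For an integer $\ell\ge1$, define $\cA_\ell$ and $\cF_\ell$ by multiplying $b,\tilde b,c,f$ by $1_{B_{2\ell}}$. Let $v_\ell$ be the finite energy solution on $J$ of
\[
v_\ell'+\cA_\ell v_\ell=\cF_\ell,\qquad v_\ell(s)=1_{B_{2\ell}}u(s).
\]
For $z\in D(h,\theta h)$, consider the problem
\begin{equation}\label{par}
y'(\tau)+z\cA_\ell(s+z\tau)y(\tau)=z\cF_\ell(s+z\tau)\quad(0<\tau<1),\qquad y(0)=v_\ell(s).
\end{equation}
We have $|s+z\tau-t_0|\le h$, so \eqref{near} gives
\[
|za(s+z\tau,x)-ha(t_0,x)|\le2\La\theta h+2\La^2h^2\le\la h/2.
\]
Thus Lemma \ref{llions} applies to \eqref{par}. The isomorphism in that lemma and the right-hand side depend holomorphically on $z$. Hence so does the solution $y_z\in\mathcal W$. For real $z$ with $s+z\in J$, uniqueness gives $y_z(\tau)=v_\ell(s+z\tau)$. Therefore $v_\ell(s+z):=y_z(1)$ is a holomorphic $L^2(\Omega)$-valued extension of $v_\ell$ to $D(t_0,\theta h)$.

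Testing \eqref{par} with $y$, we obtain
\[
\frac d{d\tau}\|y\|_{L^2}^2\le Ch\big(\ell^2\|y\|_{L^2}^2+\|f(s+z\tau)\|_{2\ell}^2\big).
\]
By this and Proposition \ref{plev}, there is $N_1\ge1$, independent of $h$ and $\ell$, such that
\begin{equation}\label{big}
\|v_\ell\|_{L^2(\Omega)}\le e^{N_1\ell^2}\ \text{ on }J\cup D(t_0,\theta h),\qquad\|u\|_{2\ell}\le e^{N_1\ell^2}\ \text{ on }J.
\end{equation}

\medskip\noindent{\bf Step 2:} Convergence.

Let $\Theta=N_0+2N_1$ and $h=\min\{\la/(8\La^2),1/(32\Theta^2)\}$. The difference $u-v_\ell$ solves the homogeneous equation for test functions vanishing outside $B_{2\ell}$, and it is zero in $\Omega_{2\ell}$ at time $s$. Lemma \ref{lloc} with $r=\ell$, $r'=2\ell$, and $P=4\ell^2$ gives
\begin{equation}\label{small}
\|u(t)-v_\ell(t)\|_\ell\le2e^{(4N_0-4\Theta+N_1)\ell^2}=2e^{-7N_1\ell^2},\qquad t\in J.
\end{equation}
So $\|v_{\ell+1}-v_\ell\|_\ell$ is at most $4e^{-7N_1\ell^2}$ on $J$. By \eqref{big} it is at most $2e^{4N_1\ell^2}$ in $D(t_0,\theta h)$. Lemma \ref{ltwo} with $\ve=1/2$ yields
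\[
\|v_{\ell+1}-v_\ell\|_\ell\le3e^{-\ell^2}\quad\text{in }D(t_0,\delta_0),\qquad\delta_0:=\kappa(1/2)\theta h.
\]
Hence $v_\ell$ converges in every $L^2(\Omega_R)$, uniformly in this disc, to a holomorphic function $U$ with
\begin{equation}\label{U}
\|U(z)\|_\ell\le e^{N_1\ell^2}+C.
\end{equation}
By \eqref{small}, $U=u$ on $D(t_0,\delta_0)\cap(-2,0]$. Cauchy's inequalities now prove (i).

\medskip\noindent{\bf Step 3:} Pointwise estimates.

We first show that $U$ solves the equation at complex times. For large $\nu=\nu(\ell)$, the operator $\cA_\ell(z)+\nu:V\to V'$ is coercive for all $z\in D(t_0,\delta_0)$, so its inverse is holomorphic there. The identity
\[
v_\ell=(\cA_\ell+\nu)^{-1}(\cF_\ell-v_\ell'+\nu v_\ell)
\]
holds almost everywhere on $(t_0-\delta_0,t_0)$. Both sides are holomorphic with values in $L^2$, so it holds in the disc. Thus $v_\ell$ is holomorphic with values in $V$, and $v_\ell'+\cA_\ell v_\ell=\cF_\ell$ in the disc. Along a horizontal segment, the Caccioppoli inequality for $v_\ell-v_{\ell'}$ shows that the gradients converge in $L^2_{\rm loc}$. So $(t,x)\mapsto U(t+i\sigma,x)$ is a local weak solution of \eqref{eq}, with coefficients and data evaluated at $t+i\sigma$.

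Now let $m=1$ and let $a$ be real for real times. Put $\delta_1=\min\{\delta_0,\ve_0/(4\La^2)\}$. Let $x\in\Omega$, $z\in D(t_0,\delta_1/2)$, and $\rho=c_1d(x)/\jx$. If $c_1>0$ is small, independently of $x$ and $z$, then \eqref{coef} and \eqref{near} show that Lemma \ref{lbdd} applies to
\[
(t,y)\mapsto U(z+\rho^2t,x+\rho y),\qquad\text{with }a^0(y)=a(t_0,x+\rho y).
\]
So $U(z,\cdot)$ is continuous, and by \eqref{U} there is $N_2\ge A_2$ with
\begin{equation}\label{Upt}
\sup_{|y-x|<\rho/2}|U(z,y)|\le d(x)^{-n/2}e^{N_2\jx^2}.
\end{equation}
The averages of $U(z,\cdot)$ over small balls about $x$ are holomorphic in $z$, are uniformly bounded, and converge to $U(z,x)$. By Montel's theorem, $U(\cdot,x)$ is holomorphic. Cauchy's inequalities give (ii).

For (iii) we reflect as in \cite{DP}. Extend $u$ oddly in $x_n$ in the Dirichlet case and evenly in the conormal case. Extend $a_{in},a_{ni}$ ($i<n$), $b_n$, and $\tilde b_n$ oddly, and the other coefficients evenly. Give $f_0,\dots,f_{n-1}$ the parity of $u$, and $f_n$ the opposite parity. The result is a weak solution in $\bR^n$ satisfying the same hypotheses, and there $d\equiv1$. If \eqref{gauss} holds, then \eqref{Upt} and Lemma \ref{ltwo} give
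\[
|U(z,x)|\le\exp\big(A_2|x|^2+\ve'N_2\jx^2\big)\quad\text{in }D(t_0,\kappa(\ve')\delta_1/2).
\]
Taking $\ve'\le\ve/N_2$ finishes the proof of Theorem \ref{th1}.\qed

\subsection{Proof of Theorem \ref{th2}}

(i) We use a contour integral, as in the classical nonuniqueness examples (compare \cite{CK}), with a density adapted to $\gamma_0$. Put $P_0=0$, and for $j\ge1$ let
\[
P_j=\min\{\gamma_0(2^{2-j}),2^{j-2}\},\qquad p_j=P_j-P_{j-1}\ge0,\qquad\ell_j=\sum_{k=1}^j\sqrt{2^{-k}p_k}.
\]
By monotonicity and the hypothesis, $\sum_j\sqrt{2^{-j}\gamma_0(2^{2-j})}=\infty$. Truncating the terms at $1/2$ preserves divergence, so $\sum_j\sqrt{2^{-j}P_j}=\infty$. Since $\sqrt{P_j}\le\sum_{k\le j}\sqrt{p_k}$, this series is at most $C\sum_k\sqrt{2^{-k}p_k}$. Hence $\ell_j\to\infty$.

For $\re\zeta\ge0$, define $\varphi_k=0$ if $p_k=0$, and otherwise
\[
\varphi_k(\zeta)=\frac{p_k\zeta_k^2}{1+\zeta_k}=p_k\zeta_k-\frac{p_k\zeta_k}{1+\zeta_k},\qquad\zeta_k=\frac\zeta{\sqrt{2^kp_k}}.
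\]
Because $|1+\zeta_k|\ge\max\{1,|\zeta_k|\}$, the two expressions give
\[
|\varphi_k(\zeta)|\le2^{-k}|\zeta|^2,\qquad\re\varphi_k(\zeta)\ge\sqrt{2^{-k}p_k}\,\re\zeta-p_k.
\]
So $H(\zeta)=(1+\zeta)^{-2}\exp(-\sum_k\varphi_k(\zeta))$ is holomorphic for $\re\zeta>0$ and continuous for $\re\zeta\ge0$. Using the second bound for $k\le j$ and the first for $k>j$, we get
\begin{equation}\label{H}
|H(\zeta)|\le|1+\zeta|^{-2}\exp\big(P_j-\ell_j\re\zeta+2^{-j}|\zeta|^2\big)\quad\text{for every }j\ge1.
\end{equation}
For $0<t<2$ and $\sigma\ge0$, let
\[
v(t,x)=\frac1\pi\int_\bR H(\sigma+i\xi)\,e^{(\sigma+i\xi)^2t+(\sigma+i\xi)x}\,d\xi.
\]
Choose $j$ with $2^{1-j}<t\le2^{2-j}$, so that $P_j\le\min\{\gamma_0(t),1/t\}$. By \eqref{H}, the integrand is bounded by
\[
(1+\xi^2)^{-1}\exp\big(P_j-(\ell_j-x)\sigma+\tfrac32t\sigma^2-\tfrac12t\xi^2\big).
\]
Thus $v$ solves the heat equation, and by Cauchy's theorem it does not depend on $\sigma$. The choice $\sigma=(\ell_j-x)_+/(3t)$ gives
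\[
|v(t,x)|\le\exp\Big(\min\{\gamma_0(t),1/t\}-\frac{(\ell_j-x)_+^2}{6t}\Big).
\]
In particular $|v|\le e^{\gamma_0(t)}$. For $x$ in a bounded set and $t$ small we have $\ell_j-x\ge4$, and then $|v|\le e^{-1/t}$. So the extension of $v$ by zero to $t\le0$ is a distributional solution, and it is therefore smooth.

Set $w(t,x)=\frac12(v(t,x)\pm v(t,-x))$. Taking $\sigma=0$, we see that the Fourier transform of $w(t,\cdot)$ is a nonzero multiple of $(H(i\xi)\pm H(-i\xi))e^{-t\xi^2}$. As $H(i\xi)=1-2i\xi+O(\xi^2)$, this does not vanish identically for either sign.

\smallskip
(ii) Choose $r_j\ge1$ and positive integers $L_j$ with
\[
L_j^2\le\omega(r_j),\qquad r_j/L_j\to0,\qquad L_{j+1}\ge2L_j.
\]
The functions
\[
W_j(t,x)=e^{-r_jL_j}\,t^{-1/2}\exp\Big(-\frac{(x-(1+i)L_j)^2}{4t}\Big)
\]
solve the heat equation, and for $t\ge1$,
\[
|W_j(t,x)|\le\exp\big(-r_jL_j+\min\{L_j|x|/2,\,L_j^2/4\}\big).
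\]
This is at most $e^{-r_jL_j/2}$ if $|x|\le r_j$, and at most $e^{-r_jL_j}e^{\omega(|x|)}$ if $|x|>r_j$. Hence $w=\sum_j(W_j(t,x)\pm W_j(t,-x))$ converges locally uniformly to a solution with $|w|\le Ce^{\omega(|x|)}$.

Suppose that $t\mapsto w(t)\in L^2(0,1)$ is analytic near some time. Since $\p_x^2w=\p_tw$, it is then analytic with values in $H^2(0,1)$. So $w(t,0)$ and $\p_xw(t,0)$ are analytic there. With $z=e^{-i/(2t)}$, we have in the even and odd cases, respectively,
\[
w(t,0)=2t^{-1/2}\sum_je^{-r_jL_j}z^{L_j^2},\qquad\p_xw(t,0)=(1+i)t^{-3/2}\sum_jL_je^{-r_jL_j}z^{L_j^2}.
\]
Both power series converge uniformly for $|z|\le1$, and both have radius of convergence $1$ because $r_j/L_j\to0$. If the boundary values of such a series are real analytic on an arc, it continues holomorphically across that arc. This contradicts Hadamard's gap theorem. Dividing $w$ by $C$ completes the proof.\qed

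\section{The Navier--Stokes equations in the half space}

\subsection{The Stokes semigroup and mild solutions}

Let $n\ge2$. We consider
\begin{equation}\label{ns}
\p_tu-\Delta u+\na p=\Div(F-u\otimes u),\qquad\Div u=0,\qquad u|_{x_n=0}=0
\end{equation}
in $(0,T_0]\times\bR^n_+$. As in \cite{DP}, $F$ is bounded and $F_{nj}|_{x_n=0}=0$ for all $j$. Let $L^\infty_\sigma$ be the space of bounded, complex, divergence-free fields with zero normal trace. Let $S(t)$ be the Stokes semigroup, and let $T(t)=S(t)\mathbb P\Div$, where $\mathbb P$ is the Helmholtz projection. On bounded functions these operators are defined by Solonnikov's kernels, which are written out in \cite[Section 3.1]{DP}. A bounded mild solution is a bounded continuous function on $(0,T_0]\times\bR^n_+$ such that
\begin{equation}\label{mild}
u(t)=S(t)u(0)+\int_0^tT(t-s)(F-u\otimes u)(s)\,ds,\qquad u(0)\in L^\infty_\sigma.
\end{equation}
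We use the following known facts. Operator norms refer to $L^\infty$, and all constants $C$ in this section depend only on $n$.

\begin{proposition}[\cite{So,DHP}; see also \cite{MMP,DP}]\label{pst}
The operators $S(t)$ form a bounded analytic semigroup on $L^\infty_\sigma$, which is not strongly continuous at $0$. The operator $T(t)$ maps $L^\infty$ into $L^\infty_\sigma$, and
\[
\|\na S(t)\|+\|T(t)\|\le Ct^{-1/2},\qquad T(t+s)=S(t)T(s).
\]
The kernels depend on $x',y'$ only through $x'-y'$. A bounded mild solution satisfies the differential equations in \eqref{ns} in distributions, for some $p$.
\end{proposition}

In particular, \eqref{mild} can be restarted at any time. The formula $T(z)=S(z-s)T(s)$, with $s>0$ small, extends $T$ holomorphically to a sector. We next complexify the tangential translations.

\begin{lemma}\label{ltr}
There is $\theta=\theta(n)\in(0,1/4)$ such that the series
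\[
S(z,\zeta)=\sum_\alpha\frac{\zeta^\alpha}{\alpha!}\p_{x'}^\alpha S(z),\qquad T(z,\zeta)=\sum_\alpha\frac{\zeta^\alpha}{\alpha!}\p_{x'}^\alpha T(z)
\]
are holomorphic for $z\in\bigcup_{t>0}D(t,\theta t)$ and $\zeta\in\bC^{n-1}$, and
\[
\|S(z,\zeta)\|+t^{1/2}\|T(z,\zeta)\|\le Ce^{C|\zeta|^2/t}\quad\text{for }z\in D(t,\theta t).
\]
For real $\zeta$, they equal $S(z)$ and $T(z)$ followed by the translation $g\mapsto g(x'+\zeta,x_n)$.
\end{lemma}

\begin{proof}
Choose $\theta$ so that $D(1/3,\theta)$ lies in a sector on which $S$ is bounded and holomorphic. For $k=|\alpha|\ge1$ and $z\in D(t,\theta t)$, write
\[
S(z)=S\big(\tfrac t{3k}\big)^kS\big(z-\tfrac t3\big),\qquad T(z)=S\big(\tfrac t{3k}\big)^kS\big(z-\tfrac{2t}3\big)T\big(\tfrac t3\big).
\]
Tangential derivatives commute with $S$ and preserve the conditions on the divergence and the normal trace. We can therefore put one derivative on each of the first $k$ factors. Since $k^k\le e^kk!$, this gives
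\[
\|\p_{x'}^\alpha S(z)\|+t^{1/2}\|\p_{x'}^\alpha T(z)\|\le C^{k+1}t^{-k/2}\sqrt{k!}.
\]
Finally, $\sum_k(C|\zeta|/\sqrt t)^k/\sqrt{k!}\le\sqrt2\,e^{C^2|\zeta|^2/t}$ by the Cauchy--Schwarz inequality. The last assertion is Taylor's theorem.
\end{proof}

\subsection{Analyticity up to the boundary}

\begin{theorem}\label{thns}
There is $N=N(n)\ge1$ with the following property. Let $u$ be a mild solution of \eqref{ns} on $[0,T_0]$ with $|u|\le C_0$. Let $0<\tau\le t_0\le T_0$ and $K\ge1$ satisfy
\begin{equation}\label{cond}
C_0\sqrt\tau\,e^{NK^2}\le1.
\end{equation}
Suppose that $F=0$, or more generally that $F$ extends from $[t_0-\tau,t_0]\times\bR^n_+$ to a holomorphic function bounded by $C_0^2$ on
\[
D(t_0,2\tau)\times\{x+\xi:\ x\in\bR^n_+,\ \xi\in\bC^n,\ \max_i|\xi_i|<2K\sqrt\tau\}.
\]
Then $u$ is smooth on $(t_0-\tau/N,t_0]\times\overline{\bR^n_+}$. On this set, for all $k\ge0$ and all multi-indices $\alpha$,
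\begin{equation}\label{nsest}
|\p_t^k\p_x^\alpha u|\le C_0e^{NK^2}N^{k+|\alpha|}\,k!\,\alpha!\,\tau^{-k}(K\sqrt\tau)^{-|\alpha|}.
\end{equation}
\end{theorem}

\begin{remark}
Let $F=0$. The choice $K=1$, $\tau=\min\{t_0,C_0^{-2}e^{-2N}\}$ shows that $u$ is jointly analytic on $(0,T_0]\times\overline{\bR^n_+}$. The case $\alpha=0$ is the estimate of \cite[Theorem 3.5]{DP}. If $C_0^2t\le e^{-2N}$, we may take $\tau=t_0=t$ and choose $K$ to give equality in \eqref{cond}. Then
\[
\|\p_t^k\p_x^\alpha u(t)\|_{L^\infty(\bR^n_+)}\le C^{k+|\alpha|}\,k!\,\alpha!\,t^{-k-1/2}\Big(t\log\frac1{C_0^2t}\Big)^{-|\alpha|/2},
\]
which gives the radius announced in the introduction.
\end{remark}

The following elementary lemma supplies normal derivatives one at a time.

\begin{lemma}\label{lnor}
Let $O$ be an open subset of a Euclidean space. Let $w,g_0,g_1,g_2$ be bounded measurable functions of $(Y,y_n)\in O\times(0,\infty)$ with $\p_n^3w=\sum_{j=0}^2\p_n^jg_j$ in distributions. Then
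\[
\|\p_nw\|_{L^\infty}\le C\Big(\|w\|_{L^\infty}+\sum_{j=0}^2\|g_j\|_{L^\infty}\Big).
\]
\end{lemma}

\begin{proof}
On a slab $a<y_n<a+1$ with $a\ge0$, let $I$ denote integration in $y_n$ from $a$. The function $P=w-Ig_2-I^2g_1-I^3g_0$ satisfies $\p_n^3P=0$. It is thus a polynomial of degree at most $2$ in $y_n$, and $\|\p_nP\|_{L^\infty}\le C\|P\|_{L^\infty}$ on the slab. Now use $\p_nw=\p_nP+g_2+Ig_1+I^2g_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thns}]
We restart \eqref{mild} at $t_0-\tau$ and rescale. We may then assume that $t_0=\tau=1$, $|u|\le\ve$, and $|F|\le\ve^2$, where $\ve e^{NK^2}\le1$.

\medskip\noindent{\bf Step 1:} Time and the tangential variables.

Let $z\in D(1,\theta)$ and $\zeta\in D(0,K)^{n-1}$. For $0<\sigma\le1$, consider
\begin{equation}\label{fix}
\begin{split}
U(\sigma)={}&S(z\sigma,\sigma\zeta)u(0)\\
&+z\int_0^\sigma T\big(z(\sigma-s),(\sigma-s)\zeta\big)\big[F(zs,x'+s\zeta,x_n)-(U\otimes U)(s)\big]\,ds.
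\end{split}
\end{equation}
By Lemma \ref{ltr} there is $N_1=N_1(n)>0$ such that, with $\Gamma=e^{N_1K^2}$,
\[
\|S(z\sigma,\sigma\zeta)\|\le\Gamma/2,\qquad|z|\int_0^1\|T(zs,s\zeta)\|\,ds\le\Gamma.
\]
Put $E=\Gamma\ve$. If $N\ge2N_1+3$, then
\begin{equation}\label{E}
4\Gamma E\le1,\qquad KEe^{2K^2}\le1.
\end{equation}
The right-hand side of \eqref{fix} maps the closed ball of radius $E$ in $C_b((0,1];L^\infty)$ into itself, because $E/2+\Gamma(\ve^2+E^2)\le E$. Its Lipschitz constant on this ball is at most $2\Gamma E\le1/2$. So the Picard iterates converge, uniformly in $(\sigma,z,\zeta)$, to a solution $U$. For each $\sigma$ the iterates are holomorphic in $(z,\zeta)$, and hence so is $U(1)$. The same Lipschitz estimate shows that \eqref{fix} has no other measurable solution bounded by $E$.

For real $\zeta$ and $z\in(1-\theta,1]$, the function $u(z\sigma,x'+\sigma\zeta,x_n)$ solves \eqref{fix} by \eqref{mild}, so it equals $U$. Thus $(t,\zeta)\mapsto u(t,x'+\zeta,x_n)\in L^\infty$ extends holomorphically to $D(1,\theta)\times D(0,K)^{n-1}$, with norm at most $E$.

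\medskip\noindent{\bf Step 2:} A system with bounds independent of $K$.

Introduce a new variable $\eta$, and set
\begin{gather*}
v(t,y,\eta)=E^{-1}e^{K^2(\eta-1)}u(t,Ky),\qquad G(t,y,\eta)=E^{-2}e^{2K^2(\eta-1)}F(t,Ky),\\
q(\eta)=KEe^{K^2(1-\eta)}.
\end{gather*}
Let $Y=(t,y',\eta)$ range over $O=(1-\theta/2,1)\times\bR^{n-1}\times(-1/2,1/2)$. Denote by $\cG(M)$ the set of functions $g$ on $O\times(0,\infty)$ with
\[
\|\p_Y^\beta g\|_{L^\infty}\le M^{|\beta|+1}\beta!\quad\text{for all }\beta.
\]
Sums, products, and first order $Y$-derivatives of members of $\cG(M)$ lie in $\cG(M')$, where $M'$ depends only on $M$ and $n$. For complex $|\eta|<1$, the holomorphic extensions of $v$, $G$, and $q$ are bounded by $1$, by Step 1 and \eqref{E}. By Cauchy's inequalities, $v\in\cG(C)$. Likewise, the derivatives $\p^\beta q$ and $\p^\beta G$ in all variables, including $y_n$, are bounded by $C^{|\beta|+1}\beta!$.

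For $i<n$, write $\curl_iw=\p_nw_i-\p_iw_n$. We apply $\curl_i$ to \eqref{ns}, which removes the pressure, and pass to the new variables. The rescaling produces the large term $K^2\p_tv$, but this equals $\p_\eta\p_tv$. We obtain
\[
\Delta\curl_iv=\p_\eta\p_t\curl_iv+q\,\curl_i\Div(v\otimes v-G),\qquad\Div v=0,
\]
where $\Delta$, $\curl_i$, and $\Div$ act in $y$. Consequently,
\begin{equation}\label{ck}
\begin{aligned}
\p_n^3v_i&=-\Delta_{y'}\p_nv_i+\Delta\p_iv_n+\p_\eta\p_t\curl_iv+q\,\curl_i\Div(v\otimes v-G),\quad i<n,\\
\p_n^3v_n&=-\p_n^2\sum_{i<n}\p_iv_i.
\end{aligned}
\end{equation}
Every derivative on the right has total order at most $3$ and order at most $2$ in $y_n$.

\medskip\noindent{\bf Step 3:} The normal variable.

System \eqref{ck} has the form $\p_n^3v=\sum_{j=0}^2\p_n^jg_j$. Each $g_j$ is a fixed linear combination of $Y$-derivatives of the components of $v$ and of $q(v\otimes v-G)$. Suppose that $v,\p_nv,\dots,\p_n^lv\in\cG(M_l)$. By the Leibniz rule, $\p_n^lg_j\in\cG(M_l')$ for some $M_l'$. Lemma \ref{lnor}, applied to $\p_Y^\beta\p_n^lv$ for every $\beta$, then gives $\p_n^{l+1}v\in\cG(M_{l+1})$. By induction, $\p_n^lv\in\cG(M_l)$ for all $l$, with $M_l$ depending only on $n$ and $l$. In particular, $v$ is smooth on the closure of $O\times(0,\infty)$.

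Fix $Y_0\in O$ and $a>0$. Consider \eqref{ck} with the Cauchy data $\p_n^jv(\cdot,a)$, $j=0,1,2$, on $\{y_n=a\}$. The right-hand side is a fixed polynomial in the derivatives of $v$, in $q$, and in the derivatives of $G$. The data, $q$, and $G$ are analytic near $(Y_0,a)$, with radii and bounds depending only on $n$. The Cauchy--Kovalevskaya theorem, through its proof by majorants, provides a holomorphic solution $\tilde v$ in a polydisc about $(Y_0,a)$, with radius and bound depending only on $n$.

For any smooth solution, \eqref{ck} and the Cauchy data determine all derivatives at $(Y_0,a)$, by induction on the number of normal derivatives. So $v$ and $\tilde v$ have the same derivatives at that point. Cauchy's inequalities for $\tilde v$ give
\[
|\p^\beta v(Y_0,a)|\le C^{|\beta|+1}\beta!
\]
for all derivatives in $(Y,y_n)$. The constant does not depend on $(Y_0,a)$, so the bound extends to the closure by continuity. Since $u(t,x)=Ee^{K^2}v(t,x/K,0)$, we conclude that
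\[
|\p_t^k\p_x^\alpha u|\le\ve\,e^{(N_1+1)K^2}C^{k+|\alpha|+1}\,k!\,\alpha!\,K^{-|\alpha|}\quad\text{on }(1-\theta/2,1]\times\overline{\bR^n_+}.
\]
Enlarging $N$ and undoing the scaling gives \eqref{nsest}.
\end{proof}

\end{document}
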